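\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\bigskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{LEVEL ONE CONFORMAL BLOCKS AND DIRICHLET INTEGRALS}

\sect{\S 1. Introduction. On Euler's beta integral}

{\bf 1.1.} Let $y_1,y_2$ be a basis of $\BC^2$. For $z_1<z_2$ and $s>0$, a linear substitution turning $[z_1,z_2]$ into $[0,1]$ gives
\begin{multline*}
\int_{z_1}^{z_2}(t-z_1)^s(z_2-t)^s
\Big(\frac{y_1\otimes y_2}{t-z_2}+\frac{y_2\otimes y_1}{t-z_1}\Big)dt\\
=-\frac{\Gamma(s)\Gamma(s+1)}{\Gamma(2s+1)}\,(z_2-z_1)^{2s}\,(y_1\otimes y_2-y_2\otimes y_1).
\end{multline*}
Multiply this by $(z_2-z_1)^s$ and continue to $s=-1/3$. The result is a constant times the rational function
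$$
\frac{y_1\otimes y_2}{z_2-z_1}+\frac{y_2\otimes y_1}{z_1-z_2},
$$
whose denominators are the equivariant Euler classes of the tangent lines to $\BP^1$ at its two fixed points.

{\bf 1.2.} Rim\'anyi, Schechtman and Varchenko found that the same thing happens for $N$ copies of $\BC^m$. A hypergeometric integral over a product of Gelfand--Zetlin cells, continued to level one, is an explicit multiple of a localization sum $p_\lambda$ on a partial flag variety. This is the principal result of [RSV]: Theorem 4.16 there, with the constant supplied by Theorem 4.7. The case of $m=2$ and even $N$ is due to Varchenko [V2], and a $q$-analogue for $m=2$ is given in [RTVZ].

The proof in [RSV], the only one we know for general $m$, puts both functions into the bundle of conformal blocks. It rests on five earlier results:
\begin{itemize}
\item hypergeometric integrals solve the Knizhnik--Zamolodchikov (KZ) equations [SV];
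\item at an integral level they are conformal blocks [FSV];
\item $p_\lambda$ is a flat section of the bundle of conformal blocks [RV];
\item this bundle has rank one, by the fusion rules;
\item the determinant formula of [V1].
\end{itemize}

{\bf 1.3.} In this note we prove both theorems without any of these results, and without conformal blocks. We need only Cauchy's determinant, Dirichlet's integral and basic complex analysis. The calculation also corrects the printed constant, see 2.5.

The KZ equations for the two functions come from a partial fraction expansion and a telescoping sum (\S 3). Then we repeat the substitution of 1.1, with simplices in place of the interval (\S 4). This one change of variables gives the convergence, the analytic continuation and the constant. It also shows that, after removing a Vandermonde factor, the integral is holomorphic and skew-symmetric where the points belonging to one cell collide. Finally, a solution with this property is unique up to a scalar (\S 5). The reason is the inequality $m<m+1$, and it replaces the theory of conformal blocks.

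{\bf 1.4.} The change of variables is that of Dixon [D] and Anderson [A]. Its iteration over interlacing rows is familiar from the theory of Jack polynomials, cf.\ [OO], and the continuation of Dirichlet averages in their exponents is classical [C]. Lemma 3.3 is a special case of the main computation of [SV]; we give a short direct proof. Reading off the constant from a collision is the method of [V2] and [RSV], and skew-symmetry is used to characterize level one solutions in [RTVZ]. The estimate in \S 5 is an elementary instance of the absence of singular polynomials for Dunkl operators at small parameters [DJO]. What we add is the regularity statement 4.5 and its use, through 5.1, to identify the integral.

\sect{\S 2. The localization sum and the integral}

{\bf 2.1.} {\it The localization sum.} Let $m\geq2$ and $N=am+m'$ with $0\leq m'<m$. Let $\lambda=(a+1,\dots,a+1,a,\dots,a)$ have $m$ entries, $m'$ of them equal to $a+1$. Write $[n]=\{1,\dots,n\}$ and $\Delta(x)=\prod_{k<l}(x_l-x_k)$.

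Let $y_1,\dots,y_m$ be the standard basis of $\BC^m$. A {\it colouring} $c:[N]\to[m]$ defines a tensor $y_c=y_{c(1)}\otimes\dots\otimes y_{c(N)}$. The weight space $V_\lambda$ is spanned by the $y_c$ with $\#c^{-1}(\alpha)=\lambda_\alpha$ for all $\alpha$. Summing over these $c$, put
$$
p_\lambda(z)=\sum_c p_c(z)\,y_c,\qquad p_c(z)=\prod_{c(k)<c(l)}(z_l-z_k)^{-1}.
$$
This is the function of [RSV, 2.4]. We write $\pi_{kl}$ for the transposition of two tensor factors and $\sigma_{kl}$ for the transposition of two variables, so that $\sigma_{kl}\,p_\lambda=\pi_{kl}\,p_\lambda$. The KZ equations are
$$
\kappa\,\frac{\partial\Psi}{\partial z_k}=\sum_{l\neq k}\frac{\pi_{kl}-m}{z_k-z_l}\,\Psi,\qquad k\in[N].
\eqno{(2.1)}
$$
Throughout, $s=-1/\kappa$.

{\bf 2.2.} {\it The cell.} Consider {\it rows} of variables $t^{(0)}=z,t^{(1)},\dots,t^{(m-1)}$, where $t^{(i)}$ has $\mu_i=\lambda_{i+1}+\dots+\lambda_m$ entries. Put $N_1=\dots=N_a=m$ and $N_{a+1}=m'$. Cut the $i$-th row into consecutive {\it clusters}, the $r$-th one having $\max(N_r-i,0)$ entries. Entries of different rows are said to be in the same cluster if their clusters have the same number $r$. For a row $x$, we write $k\sim l$ if $x_k,x_l$ are in the same cluster, and set
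$$
\Delta_*(x)=\prod_{k<l,\ k\sim l}(x_l-x_k).
$$

Let $z_1<\dots<z_N$. The cell $\gamma(z)$ consists of the real $t=(t^{(1)},\dots,t^{(m-1)})$ such that, for $i\geq1$, each cluster of $t^{(i)}$ interlaces the corresponding cluster of $t^{(i-1)}$. Here $(t_1,\dots,t_{n-1})$ {\it interlaces} $(x_1,\dots,x_n)$ if $x_j<t_j<x_{j+1}$ for all $j$. Thus $\gamma(z)$ is a product of Gelfand--Zetlin cells.

{\bf 2.3.} {\it The integrand.} The master function is
$$
\Phi=\Delta(z)^{1-m}\prod_{i=1}^{m-1}\frac{\Delta(t^{(i)})^2}{\prod_{j,k}(t^{(i)}_j-t^{(i-1)}_k)},
$$
and we put $U=|\Phi|^{1/\kappa}$.

A {\it system of chains} $T$ is a sequence of injections $\varphi_i:[\mu_i]\to[\mu_{i-1}]$, $1\leq i<m$. Joining $t^{(i)}_j$ to $t^{(i-1)}_{\varphi_i(j)}$ splits all the variables into $N$ chains. The $k$-th chain has the form $x_0=z_k,x_1,\dots,x_p$, with $x_i$ in row $i$, and we give $k$ the colour $c_T(k)=p+1$. Set
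$$
g_T=\prod_{i,j}\big(t^{(i)}_j-t^{(i-1)}_{\varphi_i(j)}\big)^{-1},\qquad
\omega=\sum_T g_T\,y_{c_T}.
$$
This is the weight function of [SV] and [RSV, 4.12], with the symmetrization over all the rows of $t$ written out. The integral of [RSV, 4.15] is
$$
I_\kappa(z)=\int_{\gamma(z)}U\omega\,dt\ \in V_\lambda,
$$
where $dt$ is the Lebesgue measure. Put
$$
C_n(\kappa)=\kappa^{n(n-1)/2}\prod_{j=1}^n\frac{\Gamma(1-1/\kappa)^j}{\Gamma(1-j/\kappa)},\qquad
e=\binom a2\binom m2+\frac{am'(2m-m'-1)}2 .
$$
The number $e$ counts the inversions of the word formed by $a$ copies of $1,\dots,m$ followed by $1,\dots,m'$.

{\bf 2.4.} {\it Theorem.} {\it Let $z_1<\dots<z_N$.

(a) For $1/\kappa<0$ the integral $I_\kappa(z)$ converges absolutely and solves (2.1).

(b) It continues to a holomorphic function of $1/\kappa\in\BC\setminus\{0,1,2,\dots\}$, which still solves (2.1).

(c) If $N=m$, then
$I_\kappa(z)=C_m(\kappa)\,\Delta(z)^{-(m+1)/\kappa}\sum_{c\in S_m}\sgn(c)\,y_c$.

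(d) For every $N$,
$$
I_{m+1}(z)=(-1)^e\,C_m(m+1)^a\,C_{m'}(m+1)\ p_\lambda(z).
$$}

Parts (a), (b), (d) give Theorem 4.16 of [RSV]. Parts (a), (b), (c) give their Theorem 4.7, where the factor $\Delta(z)^{1-m}$ is left out of $\Phi$.

{\bf 2.5.} {\it Remark on the constant.} Our constant differs in two ways from the one in the arXiv version of [RSV]. Both differences can be checked by hand.

First, the power of $\kappa$ in $C_n$ is $n-1$ there, instead of $n(n-1)/2$. For $n=3$ the proof in [RSV, 4.8] evaluates the determinant of the matrix
$$
\Big(\int_{z_j}^{z_{j+1}}\prod_{k=1}^3|t-z_k|^s\,\frac{dt}{t-z_{l+1}}\Big)_{j,l=1,2}
$$
as an expression with a simple pole at $s=0$. But as $s\to+0$ both diagonal entries behave like $-1/s$, while the product of the other two is $O(1/s)$. So the pole is double.

Second, the signs differ; in particular, $(-1)^e$ is absent there. Take $m=2$, $N=3$. The coefficient of $y_1\otimes y_1\otimes y_2$ in $I_3$ is a convergent integral of a negative function. The same coefficient of $p_\lambda$ is positive, and so is $C_2(3)$.

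\sect{\S 3. The KZ equations}

{\bf 3.1.} {\it Lemma.} {\it The function $p_\lambda$ solves (2.1) with $\kappa=m+1$.}

{\bf 3.2.} {\it Proof.} Fix $c$ and $k$, and let $\alpha=c(k)$. For each colour $\beta$, let $S_\beta$ be the sum of $1/(z_k-z_l)$ over the $l\neq k$ of colour $\beta$. For $\beta\neq\alpha$ consider
$$
R(u)=\frac{\prod_{j\neq k,\ c(j)=\alpha}(u-z_j)}{\prod_{c(l)=\beta}(u-z_l)}
=\text{const}+\sum_{c(l)=\beta}\frac{r_l}{u-z_l}.
$$
The polynomial part is constant because $\lambda_\alpha-1\leq\lambda_\beta$. Up to sign, $p_c$ is the product of the Vandermonde determinants of the colour classes, divided by $\Delta(z)$. Hence, for $c(l)=\beta$,
$$
\frac{\sigma_{kl}p_c}{p_c}
=-\prod_{\substack{j\neq k\\ c(j)=\alpha}}\frac{z_l-z_j}{z_k-z_j}
\prod_{\substack{j\neq l\\ c(j)=\beta}}\frac{z_k-z_j}{z_l-z_j}
=-\frac{r_l}{(z_k-z_l)R(z_k)},
$$
and therefore
$$
\sum_{c(l)=\beta}\frac{\sigma_{kl}p_c}{(z_k-z_l)\,p_c}=\frac{R'(z_k)}{R(z_k)}=S_\alpha-S_\beta .
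\eqno{(3.1)}
$$
So the $c$-component of the right side of (2.1), divided by $p_c$, equals
$$
(1-m)S_\alpha+\sum_{\beta\neq\alpha}(S_\alpha-S_\beta-mS_\beta)
=-(m+1)\sum_{\beta\neq\alpha}S_\beta=(m+1)\frac{\partial\log p_c}{\partial z_k}.\quad\square
$$

Summing (3.1) over $\beta$ gives the identity for which a direct proof is requested in [RV, \S 5].

{\bf 3.3.} {\it Lemma.} {\it Let $D_{T,k}$ be the sum of the derivatives with respect to all the variables in the $k$-th chain of $T$. Then}
$$
\kappa\sum_T D_{T,k}(Ug_T)\,y_{c_T}=\sum_{l\neq k}\frac{\pi_{kl}-m}{z_k-z_l}\,U\omega .
\eqno{(3.2)}
$$

{\bf 3.4.} {\it Proof.} We have $D_{T,k}\,g_T=0$, and $\kappa D_{T,k}\log U=D_{T,k}\log\Phi$ is a sum of contributions from the chains $l\neq k$. Fix $l$. Let $x_0,\dots,x_p$ and $x'_0,\dots,x'_q$ be the $k$-th and $l$-th chains, and let $n=\min(p,q)+1$. Put
$$
u_i=\frac1{x_i-x'_i},\qquad
A_i=u_{i-1}+u_i-\frac1{x_i-x'_{i-1}}-\frac1{x_{i-1}-x'_i},
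$$
where a fraction containing a missing variable is zero. In particular $u_n=0$. The contribution of the $l$-th chain is $-mu_0+A_1+\dots+A_n$.

For $1\leq i\leq n$, let $\tau_iT$ be obtained from $T$ by exchanging the parts of the two chains that lie in rows $\geq i$; these parts may be empty. The map $\tau_i$ is an involution on the set of systems with $n\geq i$. It exchanges the colours of $k$ and $l$, preserves $u_{i-1}$, and changes the sign of $u_i$.

Suppose that $x_i$ and $x'_i$ both exist. The denominators of the last two fractions in $A_i$ add up to $u_{i-1}^{-1}+u_i^{-1}$, so
$$
\frac{A_i}{u_{i-1}+u_i}
=1-\frac{(x_i-x'_i)(x_{i-1}-x'_{i-1})}{(x_i-x'_{i-1})(x_{i-1}-x'_i)}
=\frac{(x_i-x_{i-1})(x'_i-x'_{i-1})}{(x'_i-x_{i-1})(x_i-x'_{i-1})}
=\frac{g_{\tau_iT}}{g_T}.
$$
Sending the missing variables to infinity gives the equality of the two ends in the remaining cases. Substituting $\tau_iT$ for $T$ in the sum of the $i$-th terms, we get
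$$
\sum_T\sum_{i=1}^n g_TA_i\,y_{c_T}
=\pi_{kl}\sum_T g_T\sum_{i=1}^n(u_{i-1}-u_i)\,y_{c_T}
=\frac{\pi_{kl}\,\omega}{z_k-z_l}.\quad\square
$$

\sect{\S 4. Dirichlet coordinates}

{\bf 4.1.} {\it One cluster.} Let $t=(t_1,\dots,t_{n-1})$ interlace $x=(x_1,\dots,x_n)$. Define $w=(w_1,\dots,w_n)$ by
$$
\prod_j(u-t_j)=\sum_k w_k\prod_{l\neq k}(u-x_l).
\eqno{(4.1)}
$$
Then $\sum w_k=1$, and putting $u=x_k$ gives
$$
w_k=\prod_j\rho_{jk},\qquad
\rho_{jk}=\frac{|t_j-x_k|}{\max(|x_j-x_k|,|x_{j+1}-x_k|)}\in(0,1).
$$
Conversely, if all $w_k$ are positive, the right side of (4.1) changes sign on each interval $(x_j,x_{j+1})$. So $t\mapsto w$ is a bijection onto the open simplex, which we equip with the measure $dw=dw_2\cdots dw_n$.

Let $Q=\prod_{j,k}(t_j-x_k)$. Since $\partial\log w_k/\partial t_j=1/(t_j-x_k)$, the Jacobian is a Cauchy determinant, and we obtain
$$
|Q|=\Delta(x)^2w_1\cdots w_n,\qquad \Delta(t)\,dt=\Delta(x)\,dw,
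\eqno{(4.2)}
$$
$$
\det\Big(\frac1{t_j-x_{l+1}}\Big)_{j,l=1}^{n-1}dt=\frac{(-1)^{n-1}\,dw}{w_2\cdots w_n}.
$$
Dirichlet's integral now gives, for $s>0$,
$$
B_n:=\Delta(x)^{-2s}\int|Q|^s\det\Big(\frac1{t_j-x_{l+1}}\Big)dt
=(-1)^{n-1}\frac{\Gamma(s+1)\Gamma(s)^{n-1}}{\Gamma(ns+1)}.
\eqno{(4.3)}
$$
Note that $B_1B_2\cdots B_n=C_n(\kappa)$.

{\bf 4.2.} {\it Convergence and integration by parts.} Let $s>0$, and let $z$ vary in a compact subset of the chamber $z_1<\dots<z_N$. Differences of variables from different clusters are then bounded above and away from zero. Let $\rho$ be the product of all the $\rho_{jk}$, over all clusters and all pairs of consecutive rows. By (4.2), the Vandermonde factors within the clusters of $t$ cancel, so that $U\leq\text{const}\cdot\rho^s$.

The function $g_T$ has exactly one factor $1/(t_j-x_k)$ for each integration variable $t_j$, with $x_k$ in the preceding row. If $t_j$ and $x_k$ are in different clusters, this factor is bounded. Otherwise, numbering the entries as in 4.1,
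$$
\int_{x_j}^{x_{j+1}}\rho_{jk}^s\,\frac{dt_j}{|t_j-x_k|}\leq\int_0^1v^{s-1}dv=\frac1s .
$$
Bound the unused factors of $\rho$ by $1$ and integrate, starting from the last row. This proves absolute convergence.

Next, if the entries of a row $x$ are at least $\delta$ apart, then an entry $t_j$ of the next row satisfies $|t_j-x_k|\geq\rho\delta$ for all $k$. The same bound holds for the distance between two entries of that next row, since some $x_k$ separates them. By induction, every linear factor of $\Phi$ is at least $\text{const}\cdot\rho^m$ in absolute value. Hence $\rho\to0$ at the boundary of the cell, and for large $s$ so do $Ug_T$ and its first derivatives. Extended by zero, $Ug_T$ is then a $C^1$ function of $(t,z)$ with compact support in $t$. When we integrate (3.2) over $t$, the $t$-derivatives disappear. Therefore {\it $I_\kappa$ solves (2.1) for all large $s$.}

{\bf 4.3.} {\it Continuation.} Let $h$ be holomorphic near a closed simplex $\Sigma$, and write $w^{\nu-1}=\prod_kw_k^{\nu_k-1}$. Let $X_k$ be the vector field whose value at $w$ is $w$ minus the $k$-th vertex. For large $\nu_l$ the divergence of $w^{\nu-1}w_kh\,X_k$ integrates to zero, that is,
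$$
\nu_k\int_\Sigma w^{\nu-1}h\,dw=\int_\Sigma w^{\nu-1}w_k\Big(\sum_l\nu_l\,h+X_kh\Big)dw .
$$
The right side is an integral of the same type with $\nu_k$ raised by one. Iterating, we see that $\int_\Sigma w^{\nu-1}h\,dw$ continues holomorphically to all $\nu$ with no $\nu_k$ in $\{0,-1,-2,\dots\}$. The same argument applies to a product of simplices, and it preserves holomorphic dependence of $h$ on parameters.

{\bf 4.4.} {\it Integrating row by row.} Set $J_{m-1}=y_m^{\otimes\mu_{m-1}}$. Writing $x=t^{(i-1)}$ and $t=t^{(i)}$, define
$$
J_{i-1}(x)=\int\Delta(t)^{-2s}\prod_{j,k}|t_j-x_k|^s
\sum_\varphi\frac{\varphi_*J_i(t)}{\prod_j(t_j-x_{\varphi(j)})}\,dt .
$$
The integral is over the $t$ interlacing $x$ in each cluster, and the sum is over the injections $\varphi:[\mu_i]\to[\mu_{i-1}]$. The map $\varphi_*$ moves the $j$-th tensor factor to place $\varphi(j)$ and fills the other places with $y_i$. By 2.3,
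$$
I_\kappa(z)=\Delta(z)^{(m-1)s}J_0(z).
\eqno{(4.4)}
$$

Choose disjoint open discs in $\BC$ with real centres $\xi_1<\dots<\xi_{a+1}$. Let $P_i$ be the polydisc of complex rows $t^{(i)}$ whose $r$-th cluster lies in the $r$-th disc, for every $r$. We denote the centre of each $P_i$ by $\xi$. Every point of the chamber lies in $P_0$ for a suitable choice of discs. Call a tensor-valued function $F$ on $P_i$ {\it skew} if
$$
\sigma_{kl}F=-\pi_{kl}F\qquad\text{for all } k\sim l,\ k\neq l.
$$

{\bf 4.5.} {\it Proposition.} {\it There are skew functions $F_i$, holomorphic in $x\in P_i$ and $s\in\BC\setminus\{0,-1,-2,\dots\}$, such that $J_i(x)=\Delta_*(x)^{2s}F_i(x)$ for $s>0$ and real increasing $x\in P_i$.}

{\bf 4.6.} {\it Proof.} The clusters of the last row have at most one entry, so we can take $F_{m-1}=J_{m-1}$. Suppose that $F_i$ is constructed, and keep the notation of 4.4. Let $Q$ be the product of the differences $t_j-x_k$ within clusters. Let $E(t,x)$ collect the factors $|t_j-x_k|^s$ and $|t_j-t_{j'}|^{-2s}$ that join different clusters. Since the discs are disjoint, $E$ extends holomorphically to $P_i\times P_{i-1}$, and it is symmetric within each cluster of $t$ and of $x$. The powers of $\Delta_*(t)$ cancel, leaving
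$$
J_{i-1}(x)=\int|Q|^s\,W\,dt,\qquad
W=E\sum_\varphi\frac{\varphi_*F_i(t)}{\prod_j(t_j-x_{\varphi(j)})}.
\eqno{(4.5)}
$$
The function $QW$ is holomorphic on $P_i\times P_{i-1}$ and has three properties.

(i) It is antisymmetric in each cluster of $t$, because $F_i$ is skew.

(ii) Transposing $x_k$ and $x_l$ with $k\sim l$ acts on it as $\pi_{kl}$.

(iii) It vanishes where $t_j=x_k=x_l$ with $k\neq l$. Indeed, each term of $W$ cancels at most one of the factors $t_j-x_k$, $t_j-x_l$ of $Q$.

By (i), $f=QW/\Delta_*(t)$ is holomorphic and symmetric in each cluster of $t$. It inherits (ii) and (iii). Being symmetric, $f$ is a holomorphic function of $x$ and of the coefficients of the polynomials $\prod_j(u-t_j)$, one for each cluster.

Substitute (4.1) for these polynomials. If $x_1,\dots,x_n$ lie in a disc and $w$ lies in the closed simplex, all the roots of (4.1) lie in that disc. Indeed, for $u$ outside it the numbers $1/(u-x_k)$ lie on one side of a line through $0$, so $\sum w_k/(u-x_k)\neq0$. Hence $f$ becomes a function $h(w,x)$ holomorphic near $\Sigma\times P_{i-1}$, where $\Sigma$ is a product of closed simplices.

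If $x_k=x_l$, then $x_k$ is a root of (4.1), and $h=0$ by (iii). So $h/\Delta_*(x)$ is holomorphic. By (4.2),
$$
J_{i-1}(x)=\pm\int|Q|^{s-1}f\,\Delta_*(t)\,dt
=\Delta_*(x)^{2s}\cdot\Big(\pm\int_\Sigma\frac{h(w,x)}{\Delta_*(x)}\prod_kw_k^{s-1}\,dw\Big),
$$
where $\pm$ is the constant sign of $Q$ on the domain of integration. Let $F_{i-1}$ be the expression in brackets. It continues in $s$ by 4.3. It is skew by (ii), since (4.1) is invariant under the simultaneous transposition of $(x_k,w_k)$ and $(x_l,w_l)$. $\square$

By (4.4) and 4.5, $I_\kappa$ continues to the region in 2.4 (b). The equations (2.1) hold for large $s$ by 4.2, hence throughout that region. This proves 2.4 (a) and (b).

{\bf 4.7.} {\it The value at the centre.} Let $c_i$ be the colouring of row $i$ that gives the entries of each cluster the colours $i+1,i+2,\dots$ in order. Let $b_i$ be the $c_i$-component of $F_i(\xi)$, so that $b_{m-1}=1$.

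For $s>0$, put $x=\xi+\varepsilon x'$ and $t=\xi+\varepsilon t'$ in (4.5), and let $\varepsilon\to+0$. The factor $\Delta_*(x)^{-2s}|Q|^s$ does not depend on $\varepsilon$. Each $dt_j$ contributes $\varepsilon$, and each pole within a cluster contributes $\varepsilon^{-1}$. By dominated convergence, only the $\varphi$ that preserve all clusters survive, and $EF_i$ is replaced by its value at the centre.

Such a $\varphi$ contributes to the $c_{i-1}$-component only if it maps each cluster of $t$ onto the corresponding cluster of $x$ with the first entry removed. Since $F_i(\xi)$ is antisymmetric in each cluster, that component of $\varphi_*F_i(\xi)$ is $b_i$ times the product of the signs of these bijections. The sum over $\varphi$ is thus a product of the determinants in (4.3), and
$$
b_{i-1}=b_i\,E(\xi,\xi)\prod B_n ,
$$
where $n$ runs over the sizes of the nonempty clusters of row $i-1$.

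For $q<r$, the exponent of $\xi_r-\xi_q$ in $E(\xi,\xi)$ is $s(m-i)+s(N_r-i)$ if $i\leq N_r$, and zero otherwise. The sum over $i$ is $s(m-1)N_r$. Now put
$$
F=\Delta_*(z)^{-(m+1)s}I_\kappa(z)=\big(\Delta(z)/\Delta_*(z)\big)^{(m-1)s}F_0(z).
$$
This function is holomorphic and skew on $P_0$. The factor in front of $F_0$ adds $s(m-1)mN_r$ to the exponent, so the $c_0$-component of $F(\xi)$ is
$$
C_m(\kappa)^a\,C_{m'}(\kappa)\prod_{q<r}(\xi_r-\xi_q)^{s(m^2-1)N_r}.
\eqno{(4.6)}
$$
By continuation, this holds for all $s\notin\{0,-1,-2,\dots\}$.

If $N=m$, there is only one cluster and $E=1$. If moreover $F_i$ is constant, then $F_{i-1}(\xi+\varepsilon x')$ does not depend on $\varepsilon$, so $F_{i-1}$ is constant too. Hence $F$ is a constant antisymmetric tensor with $c_0$-component $C_m(\kappa)$. This proves 2.4 (c).

\sect{\S 5. Uniqueness at level one}

{\bf 5.1.} {\it Lemma.} {\it Let $G:P_0\to V_\lambda$ be holomorphic and skew, and suppose that $G/\Delta_*$ solves (2.1) with $\kappa=m+1$. If the $c_0$-component of $G(\xi)$ is zero, then $G=0$.}

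{\bf 5.2.} {\it Proof.} The tensor $G(\xi)$ is antisymmetric in each cluster, so it involves only colourings with no colour repeated in a cluster. The first $a$ clusters then use every colour once, and the weight $\lambda$ forces the last one to use $1,\dots,m'$. All these colourings come from $c_0$ by permutations within clusters. Hence $G(\xi)=0$.

Use the coordinates $x=z-\xi$. Rewrite the $k$-th equation (2.1) in terms of $G$, multiply it by $x_k$, and sum over $k$. This gives
$$
(m+1)\sum_kx_k\frac{\partial G}{\partial x_k}=\sum_{k<l,\ k\sim l}(1+\pi_{kl})\,G+H(x)\,G,
$$
where the matrix $H$ is holomorphic and $H(0)=0$. Suppose that $G\neq0$, and let $G_d$ be its lowest nonzero homogeneous part. Then $d\geq1$ and $G_d$ is skew, so
$$
(m+1)\,d\,G_d=L\,G_d,\qquad L=\sum_{k<l,\ k\sim l}(1-\sigma_{kl}).
$$
Thus $(m+1)d$ is an eigenvalue of $L$ on scalar homogeneous polynomials of degree $d$.

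Regard these polynomials as symmetric tensors in $(\BC^N)^{\otimes d}$, with the standard Hermitian form. There $\sigma_{kl}$ is the product of the commuting self-adjoint involutions $\sigma_{kl}^{(j)}$ acting on the separate factors. Comparing eigenvalues gives
$$
1-\sigma_{kl}\leq\sum_{j=1}^d\big(1-\sigma_{kl}^{(j)}\big).
$$
On $\BC^N$ the operator $L$ is block diagonal. Its $r$-th block is $N_r\cdot\mathrm{Id}$ minus the matrix of ones, so $L\leq m$ there. Hence $L\leq md<(m+1)d$ in degree $d$, a contradiction. $\square$

{\bf 5.3.} {\it Proof of 2.4 (d).} Take $\kappa=m+1$. By 4.7, the function $\Delta_*I_{m+1}=F$ is holomorphic and skew on $P_0$. So is $\Delta_*p_\lambda$, because $p_\lambda$ has only simple poles on the diagonals and $\sigma_{kl}\,p_\lambda=\pi_{kl}\,p_\lambda$.

Between the clusters $q<r$ of $z$ there are $(m-1)N_r$ pairs of entries to which $c_0$ gives different colours. Each inversion of $c_0$ contributes a minus sign to $p_{c_0}$. So the $c_0$-component of $\Delta_*p_\lambda$ at $\xi$ is
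$$
(-1)^e\prod_{q<r}(\xi_r-\xi_q)^{-(m-1)N_r}.
$$
At $s=-1/(m+1)$, the expression (4.6) is this quantity multiplied by
$$
C=(-1)^e\,C_m(m+1)^a\,C_{m'}(m+1).
$$
Both $I_{m+1}$ and $p_\lambda$ solve (2.1), by 2.4 (b) and 3.1. Applying Lemma 5.1 to $G=\Delta_*\cdot(I_{m+1}-Cp_\lambda)$, we get $I_{m+1}=Cp_\lambda$. $\square$

\sect{References}

[A] G.W.Anderson, A short proof of Selberg's generalized beta formula, {\it Forum Math.} {\bf 3} (1991), 415--417.

[C] B.C.Carlson, Special functions of applied mathematics, Academic Press, 1977.

[D] A.L.Dixon, Generalisation of Legendre's formula $KE'-(K-E)K'=\frac12\pi$, {\it Proc. London Math. Soc.} (2) {\bf 3} (1905), 206--224.

[DJO] C.F.Dunkl, M.F.E.de Jeu, E.M.Opdam, Singular polynomials for finite reflection groups, {\it Trans. AMS} {\bf 346} (1994), 237--256.

[FSV] B.Feigin, V.Schechtman, A.Varchenko, On algebraic equations satisfied by hypergeometric correlators in WZW models, I, II, {\it Comm. Math. Phys.} {\bf 163} (1994), 173--184; {\bf 170} (1995), 219--247.

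[OO] A.Okounkov, G.Olshanski, Shifted Jack polynomials, binomial formula, and applications, {\it Math. Res. Lett.} {\bf 4} (1997), 69--78.

[RSV] R.Rim\'anyi, V.Schechtman, A.Varchenko, Conformal blocks and equivariant cohomology, {\it Mosc. Math. J.} {\bf 11} (2011), 561--581. Numbers and formulas are quoted from arXiv:1007.3155.

[RTVZ] R.Rim\'anyi, V.Tarasov, A.Varchenko, P.Zinn-Justin, Extended Joseph polynomials, quantized conformal blocks, and a $q$-Selberg type integral, arXiv:1110.2187.

[RV] R.Rim\'anyi, A.Varchenko, Conformal blocks in the tensor product of vector representations and localization formulas, {\it Ann. Fac. Sci. Toulouse} {\bf 20} (2011), 71--97; arXiv:0911.3253.

[SV] V.Schechtman, A.Varchenko, Arrangements of hyperplanes and Lie algebra homology, {\it Invent. Math.} {\bf 106} (1991), 139--194.

[V1] A.Varchenko, The Euler beta-function, the Vandermonde determinant, the Legendre equation, and critical values of linear functions on a configuration of hyperplanes, I, II, {\it Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 53} (1989), no.~6; {\bf 54} (1990), no.~1.

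[V2] A.Varchenko, A Selberg integral type formula for an $\mathfrak{sl}_2$ one-dimensional space of conformal blocks, {\it Mosc. Math. J.} {\bf 10} (2010), 469--475.

\end{document}
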